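\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[The holomorphic characterization of ternary rings]
{A short proof of the holomorphic characterization of ternary rings of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Neal and Russo that an operator space
$A$ is $n$-isometric to a ternary ring of operators when the open unit ball of
$M_n(A)$, $n\ge2$, is a bounded symmetric domain, and completely isometric to
one when this holds for every $n$. Unitary invariance and polarization
determine the triple product of $M_n(A)$, and one use of the Jordan identity
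then makes $A$ a Hilbert C*-module.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

An operator space remembers the norms of matrices over a space of Hilbert space
operators and forgets how the operators multiply. One would like to know how
much of the multiplication can be recovered from the norms. This question is
especially apt for {\it ternary rings of operators} (TROs), the closed
subspaces of $B(H,K)$ that contain $xy^*z$ along with $x,y,z$. Every
C*-algebra is a TRO, and so, up to complete isometry, is every injective
operator space \cite{Ruan}.

The geometry of the unit ball sees part of this product. Harris \cite{Harris}
showed that the open unit ball of a TRO is a bounded symmetric domain, and Kaup
\cite{Kaup} identified the Banach spaces with this property as the
{\it JB*-triples}. The triple product of a TRO, however, is only the
symmetrization $(xy^*z+zy^*x)/2$, and many JB*-triples are not TROs. Neal and
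Russo \cite{NR} discovered that the matrix norms supply what is missing: if
$M_n(A)$ is a JB*-triple for some $n\ge2$, then $A$ is $n$-isometric to a TRO.
Their theorem is used in their later characterization of operator algebras
\cite{NR2}. Related characterizations of C*-algebras, with JB-algebras in place
of JB*-triples, are due to Hanche-Olsen \cite{HO} and, recently, to Tiersma
\cite{Tiersma}.

The proof in \cite{NR} analyzes the triple product of $M_2(A)$ entry by entry,
using the theory of contractive projections and a passage to the bidual. It
produces three ternary products on $A$, identifies them by means of the triple
functional calculus, and verifies the hypotheses of Zettl's representation
theorem \cite{Zettl}. A further argument reduces larger $n$ to $n=2$.

The proof given here (see Theorem~\ref{thm:main}) needs none of these tools and
treats all $n$ at once. Its main observation is that a sesquilinear map on
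$M_n\times M_n$ is determined by its values at the pairs $(u,u)$ with $u$ of
rank one, and that unitaries move every such $u$ to a multiple of $e_{11}$. So
the whole triple product of $M_n(A)$ can be read off from the operators
$D(e_{11}\ot a,e_{11}\ot b)$, which by symmetry act entrywise. A single
associative law follows at once. No second law has to be checked, and no
negative part has to be excluded as in Zettl's theorem, because the left
multiplications $x\mapsto[aax]$ inherit from $M_n(A)$ the property of being
hermitian and positive. Beyond the basic facts about JB*-triples, we quote two
textbook results: the Vidav--Palmer theorem and the realization of a Hilbert
C*-module as a TRO.

Several ingredients are borrowed. The ternary product we arrive at is that of
\cite[Definition 2.7]{NR}, and formula (\ref{eq:product}) below corresponds to
\cite[Lemma 4.2]{NR}. The use of row and column operations as triple
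automorphisms comes from \cite{NR,NR2}. Associativity is also obtained from the
Jordan identity in \cite{NR}, as it is in the coordinatization theorems of
Jordan theory (see \cite{Neher}). The idea of viewing a ternary ring as a
module over its multiplication operators is in \cite{Zettl}.

Section~\ref{sect:prel} states the results we quote.
Section~\ref{sect:triple} computes the triple product of $M_n(A)$ in terms of a
ternary product on $A$, and section~\ref{sect:rep} represents that product on a
Hilbert space. Section~\ref{sect:main} deduces the theorem and its consequence
for C*-algebras, and ends by applying the method to a question in \cite{NR}
about row matrices.

\section{Preliminaries}\label{sect:prel}

An {\bf operator space} is a closed subspace $A$ of some $B(H)$, with $M_n(A)$
normed as a subspace of $B(H^n)$. We write $M_n(A)=M_n\ot A$ and denote the
matrix units of $M_n$ by $e_{ij}$. For unitaries $g,h\in M_n$ we have
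\begin{equation}\label{eq:norm}
\|gXh\|=\|X\|,\qquad
\Big\|\sum_i e_{ii}\ot a_i\Big\|=\max_i\|a_i\|.
\end{equation}
A linear bijection $\phi$ between operator spaces is an {\bf $n$-isometry} if
$\phi_n=\mathrm{id}_{M_n}\ot\phi$ is an isometry, and a {\bf complete isometry}
if this is so for all $n$. The open unit ball of a Banach space $E$ is written
$E_0$. An element $T$ of a unital Banach algebra is {\bf hermitian} if
$\|e^{itT}\|=1$ for all real $t$. By a {\bf ternary product} on $E$ we mean a
continuous map $E\times E\times E\to E$ that is linear in the outer variables
and conjugate linear in the middle one.

\begin{defn}[\cite{Kaup}]
A {\bf JB*-triple} is a complex Banach space with a ternary product
$\{x,y,z\}=D(x,y)z$, called its triple product, such that
$\{x,y,z\}=\{z,y,x\}$, the {\bf Jordan identity}
\begin{equation}\label{eq:jordan}
D(p,q)\{x,y,z\}=\{D(p,q)x,y,z\}-\{x,D(q,p)y,z\}+\{x,y,D(p,q)z\}
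\end{equation}
holds, and each $D(x,x)$ is hermitian, with nonnegative spectrum and norm
$\|x\|^2$.
\end{defn}

In a JB*-triple $\|\{x,x,x\}\|=\|x\|^3$. Closed subtriples of JB*-triples are
JB*-triples, and so are finite $\ell^\infty$-sums, with the coordinatewise
product. A TRO $Z$ is a JB*-triple under $\{x,y,z\}=(xy^*z+zy^*x)/2$
\cite{Harris,Kaup}. This applies also to the spaces of matrices over $Z$, which
are again TROs.

\begin{thm}[Kaup \cite{Kaup}]\label{thm:kaup}
\
\begin{itemize}
\item[(a)] For a complex Banach space $E$, the ball $E_0$ is a bounded
symmetric domain if and only if $E$, in its given norm, is a JB*-triple for
some triple product.
\item[(b)] A linear bijection between JB*-triples is isometric if and only if
it preserves the triple product.
\end{itemize}
\end{thm}

\begin{thm}[Vidav--Palmer; see {\cite[\S\S5--6]{BD}}]\label{thm:vp}
A unital complex Banach algebra whose hermitian elements span a dense subspace
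is a C*-algebra in its given norm, and its self-adjoint elements are the
hermitian ones.
\end{thm}

The usual statement asks that the span be the whole algebra. The two are
equivalent because this span is always closed \cite[\S5]{BD}.

A {\bf left Hilbert module} over a C*-algebra $\mathcal L$ is a left
$\mathcal L$-module with an $\mathcal L$-valued sesquilinear form such that
$\langle Ta,b\rangle=T\langle a,b\rangle$,
$\langle a,b\rangle^*=\langle b,a\rangle$ and $\langle a,a\rangle\ge0$, and for
which $\|\langle a,a\rangle\|^{1/2}$ is a complete norm. A faithful
representation of its linking algebra gives the following.

\begin{thm}[see {\cite[\S8.1]{BLM}}]\label{thm:module}
Every left Hilbert module admits a linear isometry $\phi$ onto a TRO such that
$\phi(\langle a,b\rangle c)=\phi(a)\phi(b)^*\phi(c)$.
\end{thm}

\section{Computation of the triple product}\label{sect:triple}

In this section and the next, $n\ge2$ is fixed and $A$ is a nonzero operator
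space for which $M_n(A)_0$ is a bounded symmetric domain. Thus $M_n(A)$ is a
JB*-triple. By (\ref{eq:norm}) and Theorem~\ref{thm:kaup}(b), the maps
$X\mapsto gXh$, with $g,h\in M_n$ unitary, preserve its triple product.

\begin{lem}\label{lem:four}
For each $a,b\in A$ there are linear operators $L,R,S,N$ on $A$ such that, for
all $u,v,w\in M_n$ and $c\in A$,
\begin{equation}\label{eq:four}
\begin{split}
2\{u\ot a,v\ot b,w\ot c\}={}&uv^*w\ot Lc+wv^*u\ot Rc\\
&+\tr(wv^*)\,u\ot Sc+\tr(uv^*)\,w\ot Nc.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $T=2D(e_{11}\ot a,e_{11}\ot b)$. If $g,h$ are unitaries such that
$ge_{11}h$ is a multiple of $e_{11}$, necessarily by a scalar of modulus one,
then $T(gXh)=gT(X)h$. This holds in particular for diagonal unitaries, hence by
linearity for all diagonal $g,h$. So $T$ acts entrywise:
$T(e_{ij}\ot c)=e_{ij}\ot T_{ij}c$. It also holds for permutation matrices that
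fix the first index, so $T_{ij}$ depends only on whether $i=1$ and whether
$j=1$. Put
\[
N=T_{22},\quad L=T_{12}-N,\quad R=T_{21}-N,\quad S=T_{11}-L-R-N.
\]
Then
\[
T(w\ot c)=e_{11}w\ot Lc+we_{11}\ot Rc+w_{11}e_{11}\ot Sc+w\ot Nc,
\]
which is (\ref{eq:four}) for $u=v=e_{11}$.

Fix $c$, and let $\Phi(u,v,w)$ be the difference of the two sides of
(\ref{eq:four}). It is sesquilinear in $(u,v)$, and
$\Phi(guh,gvh,gwh)=g\Phi(u,v,w)h$ for all unitaries $g,h$. Every rank one
matrix is a multiple of some $ge_{11}h$. Therefore
\[
\Phi(\xi\eta^*,\xi\eta^*,w)=0
\]
for all column vectors $\xi,\eta$ and all $w$. Polarizing first in $\xi$ and
then in $\eta$ gives $\Phi(\xi_1\eta_1^*,\xi_2\eta_2^*,w)=0$. The rank one
matrices span $M_n$, so $\Phi=0$.
\end{proof}

\begin{prop}\label{prop:product}
There is a ternary product $[abc]$ on $A$ such that, for all $u,v,w\in M_n$ and
$a,b,c\in A$,
\begin{equation}\label{eq:product}
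2\{u\ot a,v\ot b,w\ot c\}=uv^*w\ot[abc]+wv^*u\ot[cba].
\end{equation}
It is determined by
\begin{equation}\label{eq:def}
e_{12}\ot[abc]=2\{e_{11}\ot a,e_{11}\ot b,e_{12}\ot c\}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq:four}), each $e_{ii}\ot A$ is a closed subtriple of $M_n(A)$, and
so is the space of all diagonal matrices. By (\ref{eq:norm}) the latter is the
$\ell^\infty$-sum of the former, so by Theorem~\ref{thm:kaup}(b) its triple
product is the coordinatewise one. Hence
\begin{align*}
e_{22}\ot Nc&=2\{e_{11}\ot a,e_{11}\ot b,e_{22}\ot c\}=0,\\
e_{22}\ot Sc&=2\{e_{22}\ot a,e_{11}\ot b,e_{11}\ot c\}=0.
\end{align*}
Thus $N=S=0$ for all $a,b$. Setting $[abc]=Lc$ we obtain (\ref{eq:def}), which
shows that $[abc]$ is a ternary product. Finally, by the symmetry of the triple
product,
\[
e_{12}\ot Rc=2\{e_{12}\ot a,e_{11}\ot b,e_{11}\ot c\}=e_{12}\ot[cba].\qedhere
\]
\end{proof}

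\section{Representation of the ternary product}\label{sect:rep}

Write $L(a,b)$ for the operator $c\mapsto[abc]$ on $A$.

\begin{lem}\label{lem:left}
For all $a,b,c,d\in A$,
\begin{itemize}
\item[(a)] $L(a,b)L(c,d)=L([abc],d)$;
\item[(b)] $L(a,a)$ is hermitian and has nonnegative spectrum;
\item[(c)] $\|a\|^2\le\|L(a,a)\|\le2\|a\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{eq:product}), the operator $2D(e_{11}\ot a,e_{11}\ot b)$ acts
entrywise, as $L(a,b)$ on $e_{12}\ot A$ and as zero on $e_{22}\ot A$. Apply it
to
\[
e_{12}\ot[cdf]=2\{e_{12}\ot c,e_{22}\ot d,e_{22}\ot f\}\qquad(f\in A).
\]
The last two terms of the Jordan identity (\ref{eq:jordan}) vanish, leaving
$[ab[cdf]]=[[abc]df]$. This is (a).

Let $x=e_{11}\ot a$. Under the isometry $c\mapsto e_{12}\ot c$, the operator
$L(a,a)$ is a direct summand of $2D(x,x)$. This gives (b) and the upper bound
in (c). Since $\{x,x,x\}=e_{11}\ot[aaa]$, we have $\|L(a,a)a\|=\|a\|^3$, which
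gives the lower bound.
\end{proof}

\begin{prop}\label{prop:rep}
Any ternary product on a Banach space $A\neq0$ that satisfies {\rm(a)--(c)} is
isomorphic to that of a TRO. That is, there is a linear bijection $\phi$ of $A$
onto a TRO with $\phi([abc])=\phi(a)\phi(b)^*\phi(c)$.
\end{prop}

\begin{proof}
Let $\mathcal L\subset B(A)$ be the closed linear span of the identity and the
operators $L(a,b)$. By (a) it is an algebra, and
\[
L(Ta,b)=TL(a,b)\qquad(T\in\mathcal L).
\]
By (b) and the polarization formula
$4L(a,b)=\sum_{k=0}^3i^kL(a+i^kb,a+i^kb)$, the hermitian elements span a dense
subspace of $\mathcal L$. Theorem~\ref{thm:vp} makes $\mathcal L$ a C*-algebra
in which each $L(a,a)$ is self-adjoint, and polarization gives
$L(a,b)^*=L(b,a)$. The spectrum of $L(a,a)$ in $\mathcal L$ is real, so it
equals its own boundary and therefore lies in the spectrum in $B(A)$. Hence
$L(a,a)\ge0$. By (c), $\|L(a,a)\|^{1/2}$ is equivalent to the norm of $A$.

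Thus $\langle a,b\rangle=L(a,b)$ makes $A$ a left Hilbert $\mathcal L$-module
with $\langle a,b\rangle c=[abc]$, and Theorem~\ref{thm:module} provides
$\phi$.
\end{proof}

\section{Main result}\label{sect:main}

\begin{thm}[Neal--Russo {\cite[Theorem 4.3]{NR}}]\label{thm:main}
Let $A$ be an operator space. If $n\ge2$ and $M_n(A)_0$ is a bounded symmetric
domain, then $A$ is $n$-isometric to a TRO. If $M_n(A)_0$ is a bounded
symmetric domain for every $n\ge2$, then a single map of $A$ onto a TRO is both
a ternary isomorphism and a complete isometry.
\end{thm}

\begin{proof}
We may assume $A\ne0$. Give $A$ the ternary product of
Proposition~\ref{prop:product}. By Lemma~\ref{lem:left} and
Proposition~\ref{prop:rep}, there is a ternary isomorphism $\phi$ of $A$ onto a
TRO $Z$. In $M_n(Z)$ we have
\[
(u\ot x)(v\ot y)^*(w\ot z)=uv^*w\ot xy^*z,
\]
so (\ref{eq:product}) says that the bijection $\phi_n:M_n(A)\to M_n(Z)$
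preserves the triple product. By Theorem~\ref{thm:kaup}(b), $\phi_n$ is an
isometry. Restricting to corners, so is $\phi_k$ for each $k\le n$.

Now let the hypothesis hold for every $n\ge2$. By (\ref{eq:product}), the upper
left $2\times2$ corner of $M_n(A)$ is a closed subtriple. It is an isometric
copy of $M_2(A)$, so it has the same triple product. By (\ref{eq:def}), the
ternary product on $A$ does not depend on $n$, and one $\phi$ serves for all
$n$.
\end{proof}

The converse of each statement is immediate, since $M_n(Z)$ is a JB*-triple for
every TRO $Z$. The characterization of C*-algebras follows as it does in
\cite{NR}. Recall that the ball of a JB*-triple is of {\bf tube type} exactly
when $D(e,e)$ is the identity for some element $e$.

\begin{cor}[{\cite[Theorem 4.7]{NR}}]
If in addition $A_0$ is of tube type, then the TRO in Theorem~\ref{thm:main}
can be taken to be a unital C*-algebra.
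\end{cor}

\begin{proof}
The TRO $Z$ contains an element $e$ with $ee^*x+xe^*e=2x$ for all $x\in Z$.
Taking $x=e$ shows that $e$ is a partial isometry. The maps $x\mapsto ee^*x$
and $x\mapsto xe^*e$ are then idempotents with sum twice the identity, so each
is the identity. Hence $x\mapsto e^*x$ is a completely isometric ternary
isomorphism of $Z$ onto $e^*Z$, which is a C*-algebra with unit $e^*e$.
\end{proof}

At the end of \cite{NR} it is asked what follows from symmetry of the balls of
the row spaces $M_{1,n}(A)$ alone. The same argument gives an answer.

\begin{prop}\label{prop:rows}
If $n\ge3$ and $M_{1,n}(A)_0$ is a bounded symmetric domain, then some linear
bijection of $A$ onto a TRO $Z$ induces an isometry of $M_{1,n}(A)$ onto
$M_{1,n}(Z)$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be the unit rows. As in Lemma~\ref{lem:four},
$2D(e_1\ot a,e_1\ot b)$ acts entrywise, by an operator $L$ on the entries
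$2,\dots,n$ and by an operator $L+R$ on the first. This is (\ref{eq:four}) for
rows, with $S=N=0$ and $u=v=e_1$. Invariance under unitaries acting on the
right, together with polarization, extends it to all rows $u,v$. Symmetry of
the triple product then gives (\ref{eq:product}) for rows, with $[abc]=Lc$.

Parts (b) and (c) of Lemma~\ref{lem:left} follow as before, with $e_1,e_2$ in
place of $e_{11},e_{12}$. For (a), note that $2D(e_1\ot f,e_2\ot d)$ sends
$e_2\ot x$ to $e_1\ot[xdf]$, and that both it and $D(e_2\ot d,e_1\ot f)$ vanish
on $e_3\ot A$. Applying it to $e_2\ot[abc]=2\{e_3\ot a,e_3\ot b,e_2\ot c\}$
gives $[[abc]df]=[ab[cdf]]$ by (\ref{eq:jordan}). Proposition~\ref{prop:rep}
and Theorem~\ref{thm:kaup}(b) finish the proof.
\end{proof}

\begin{rem}
Rows do not suffice to make $A$ even $2$-isometric to a TRO. Let $A$ be the
two-dimensional Hilbert space with its minimal operator space structure,
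$\|[a_{ij}]\|=\sup\{\|[f(a_{ij})]\|:f\in A^*,\ \|f\|\le1\}$. Then $M_{1,n}(A)$
is isometric to $M_{2,n}$, hence is a JB*-triple, for every $n$. Suppose that
$M_2(A)$ were a JB*-triple. Transposition is an isometry of $M_2(A)$, so
(\ref{eq:product}) would force $[abc]=[cba]$. Then $[abc]$ would be the triple
product of $e_{11}\ot A\cong A$, namely $((a|b)c+(c|b)a)/2$. For orthonormal
$a,c$ this gives $[aa[aac]]=c/4$ and $[[aaa]ac]=c/2$, contrary to
Lemma~\ref{lem:left}(a).
\end{rem}

\end{document}
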